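# The sharp Hutchinson constant for complex zero decreasing sequences, and the tropical Descartes rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let β\* = (148 + 32√10)/45 = 5.5376…. We prove that if a positive sequence satisfies γ_k² ≥ β\*γ_{k−1}γ_{k+1} for all k, then the operator x^k ↦ γ_k x^k never increases the number of non-real zeros of a real polynomial. The constant is best possible. This gives solutions of Karlin's problem on zero-diminishing sequences outside Laguerre's class, including exp(−k^α) for every α > 2. The same argument proves the tropical Descartes rule of signs conjectured by Forsgård, Novikov and Shapiro.

## 1. Introduction

For a positive sequence γ = (γ_k), k ≥ 0, put

$$q_k(\gamma)=\frac{\gamma_k^2}{\gamma_{k-1}\gamma_{k+1}},\qquad T_\gamma\Big(\sum a_kx^k\Big)=\sum\gamma_ka_kx^k .$$

Polynomials are real and zeros are counted with multiplicity. We write Z₊(P) for the number of positive zeros of P.

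### Two problems and the known results

**Karlin's problem.** The sequence γ is a *complex zero decreasing sequence* (CZDS) if T_γP never has more non-real zeros than P. The reciprocal sequence is then called zero-diminishing. Karlin [Ka] posed the problem of describing these sequences; see [CC].

Laguerre's theorem says that (φ(k)) is a CZDS whenever φ is a Laguerre–Pólya function with only negative zeros. The main later results are converses. Under a growth restriction, all solutions are of Laguerre's kind. This was proved by Bakan, Craven, Csordas and Golub [BCCG] for reciprocals of at most exponential growth, and by Bakan and Ruscheweyh [BR] under a Carleman condition.

These converses leave out rapidly decreasing sequences. By the theorems of Hutchinson [Hu] and Pólya–Schur, the condition q_k(γ) ≥ 4 makes T_γ preserve real-rootedness. To my knowledge, no constant lower bound on q_k(γ) was known to give the stronger CZDS property.

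**The tropical Descartes rule.** Let P = Σa_kx^k and let λ be a positive sequence. Call k a *tropical index* if λ_k|a_k|x^k = max_j λ_j|a_j|x^j for some x > 0. Let V_λ(P) be the number of sign changes of a_k along the tropical indices. This is the number of positive essential tropical roots in [FNS].

Forsgård, Novikov and Shapiro [FNS] conjectured that Z₊(P) ≤ V_λ(P) for λ_k = exp(−k²), and likewise for negative zeros. They proved this in degree at most 4. In degree d they proved the inequality for weights satisfying

$$\log q_k(\lambda)>\tfrac{d^2}{4}\log 36d+(d+1)\log d+\log 4 .$$

They also described conditional consequences for Karlin's problem. Two related conjectural refinements of Descartes' rule were later disproved in [KSV].

### New results

**Theorem A.** Let β\* = (148 + 32√10)/45.

1. If q_k(γ) ≥ β\* for all k ≥ 1, then Z₊(P) ≤ Z₊(T_γP) for every P ≠ 0, and γ is a CZDS.
2. If 0 < β < β\*, there is a positive sequence with all q_k ≥ β that is not a CZDS.

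**Theorem B.** If q_k(λ) ≥ 4β\*/3 = 7.3834… for all k ≥ 1, then Z₊(P) ≤ V_λ(P) for every P ≠ 0.

The weights exp(−k²) have q_k = e² = 7.3890…. Thus Theorem B, applied to P(x) and P(−x), **proves the conjecture of [FNS] in every degree**.

**Corollary C.** For every α > 2, the sequence exp(−k^α) is a CZDS that does not come from Laguerre's theorem.

*Proof.* Its quotients increase strictly with k, starting from exp(2^α − 2) > e² > β\*, so Theorem A applies. A Laguerre sequence has quotients

$$e^{2a}\prod_j\frac{(k+s_j)^2}{(k+s_j)^2-1},\qquad a\ge0,\ s_j>0,$$

and these are nonincreasing in k. ∎

So the converse of Laguerre's theorem fails without a growth restriction. We do not claim a description of all CZDS, nor that the constant in Theorem B is optimal.

### Method

Our argument resembles Handelman's method for zero-free sectors [Ha]. The quotients q_k are invariant under dilation, so it suffices to argue at one radius. He multiplies the coefficients by a sign-adjusting factor sin((j−k)θ). He then cuts the sum into consecutive blocks and uses the bound on the quotients to show that each block is nonnegative.

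We work with an arbitrary polynomial, with the log-concavity carried by the operator. Our sign-adjusting factor is a real-rooted polynomial in the index. Each of its linear factors costs at most one sign change, by Rolle's theorem. That device is Laguerre's and is also used in [FNS].

Section 2 finds the blocks, Section 3 gives a positivity criterion for one block, and Section 4 constructs the factor. Sections 5–7 prove the theorems.

## 2. Cutting a polynomial into blocks

Intervals of indices are intervals of integers. For Q = b_0 + b_1x + … + b_dx^d and J ⊂ [0,d], write Q_J(x) = Σ_{j∈J} b_jx^j.

**Definition.** Let ε = ±1. An interval I is *ε-covered* if for every k ∈ I and every x > 0 there is an interval J with k ∈ J ⊂ I and εQ_J(x) ≥ 0.

An *h-splitting* of Q is a partition of [0,d] into consecutive nonempty intervals I_0, …, I_h, where I_i is ε_i-covered and the signs ε_i alternate.

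If k is an endpoint of an ε-covered interval, then εb_k ≥ 0. To see this, let x → 0 or x → ∞.

**Lemma 1.** Every Q ≠ 0 has an h-splitting with h ≤ Z₊(Q).

*Proof.* Call x > 0 *ε-firm*, with witness k, if εQ_J(x) > 0 for every interval J ⊂ [0,d] containing k. In that case εQ(x) > 0. All small x are firm, with the lowest nonzero term as witness.

The positive zeros of Q cut (0,∞) into pieces, each containing firm points of at most one sign. Merging pieces, we obtain points 0 = r_0 < r_1 < … < r_h < r_{h+1} = ∞ with h ≤ Z₊(Q), and alternating signs ε_i, such that (r_i, r_{i+1}) contains an ε_i-firm point x_i and no (−ε_i)-firm point.

For 1 ≤ i ≤ h, choose n_i ∈ [−1,d] minimizing ε_iQ_{[0,n]}(r_i) over n. Put n_0 = −1 and n_{h+1} = d. For 1 ≤ i ≤ h we have

$$\varepsilon_iQ_{(n_i,n]}(x)\ge0\qquad(n\ge n_i,\ 0<x\le r_i),\tag{1}$$

$$\varepsilon_iQ_{(n,n_i]}(x)\le0\qquad(n\le n_i,\ x\ge r_i).\tag{2}$$

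At x = r_i these express minimality. For the other x they follow by Abel summation, because (x/r_i)^j decreases in j in (1) and increases in j in (2).

Let k_i be a witness for x_i. If k_i ≤ n_i, then (2) with J = [k_i, n_i] contradicts firmness. If k_i > n_{i+1}, then (1) for the index i+1, with J = (n_{i+1}, k_i], contradicts firmness. Hence n_i < k_i ≤ n_{i+1}, and the intervals I_i = (n_i, n_{i+1}] are nonempty and partition [0,d].

Now let k ∈ I_i and x > 0. If x ≤ r_i, take J = (n_i, k] and use (1). If x ≥ r_{i+1}, take J = [k, n_{i+1}] and use (2).

Otherwise x is not (−ε_i)-firm, so some interval J containing k has ε_iQ_J(x) ≥ 0. By (2) and (1), the parts of J to the left and to the right of I_i contribute nonpositive amounts to ε_iQ_J(x). So J ∩ I_i has the required property. ∎

## 3. Positivity on one block

Call positive numbers τ_1, …, τ_{n−1} *admissible* if there are u_0, …, u_n ∈ [0,1] with

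$$\tau_k\le(1-u_{k-1})\,u_{k+1}\qquad(1\le k\le n-1).\tag{3}$$

This is Wall's chain-sequence condition [W], imposed on the odd and even indices separately. The next lemma is related to the Hankel positivity criterion with constant 4 in [KV]. It does not require the polynomial to be nonnegative.

**Lemma 2.** Let [0,n] be (+1)-covered for Σw_jx^j. Let M_0, …, M_n > 0 have admissible quotients q_k(M). Then ΣM_jw_j ≥ 0.

*Proof.* For 1 ≤ k ≤ n−1, condition (3) allows us to choose x_k > 0 with

$$\frac{x_kM_k}{M_{k+1}}\le u_{k+1},\qquad \frac{M_k}{x_kM_{k-1}}\le 1-u_{k-1}.$$

In particular M_k/M_{k−1} ≤ x_k ≤ M_{k+1}/M_k, so the x_k are nondecreasing.

Let K = {k : w_k < 0}. Then K ⊂ [1,n−1], and we may assume K is nonempty. For k ∈ K choose an interval J_k containing k with Σ_{j∈J_k} w_jx_k^j ≥ 0. Put

$$v_k(j)=x_k^{\,j-k}M_k/M_j\quad(j\in J_k),\qquad v_k(j)=0\quad(j\notin J_k).$$

Then v_k(k) = 1 and Σ_j v_k(j)M_jw_j ≥ 0. Since the x_k are nondecreasing,

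$$v_k(j)\le u_j\,v_k(j-1)\quad(j>k),\qquad v_k(j)\le(1-u_j)\,v_k(j+1)\quad(j<k).\tag{4}$$

By Brouwer's fixed point theorem there is μ ∈ [0,1]^K with

$$\mu_k=\max\Big\{0,\ 1-\sum_{l\in K\setminus\{k\}}\mu_lv_l(k)\Big\}\qquad(k\in K).$$

Put L(j) = Σ_{l∈K} μ_lv_l(j). For k ∈ K we have L(k) ≥ 1, with equality if μ_k > 0.

Let j ∉ K, and let k be the largest index of K below j with μ_k > 0, if there is one. Iterating (4) gives v_l(j) ≤ u_jv_l(k) for l ≤ k. So the indices l < j contribute at most u_jL(k) = u_j to L(j). If there is no such k, they contribute zero. In the same way, the indices l > j contribute at most 1 − u_j. Thus L(j) ≤ 1.

So L ≥ 1 where w_j < 0, and L ≤ 1 elsewhere. Therefore

$$\sum_jM_jw_j\ \ge\ \sum_jL(j)M_jw_j=\sum_{k\in K}\mu_k\sum_jv_k(j)M_jw_j\ \ge\ 0.\qquad∎$$

## 4. The sign-adjusting factor

Put u\* = 12/(5β\*) = 0.433…. Since √β\* = (10 + 8√10)/15 is a root of z² − (4/3)z − 12/5, we have

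$$\beta^*u^*=\tfrac{12}5,\qquad \beta^*(1-u^*)^2=\tfrac{16}9 .\tag{5}$$

The quotients of the binomial coefficients of order n are

$$B_k=\Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big).$$

**Lemma 3.** For n ≥ 4, the numbers τ_k = B_k/β\* satisfy (3) with u_0 = u_1 = 0, u_2 ≤ 1/2 and u_{n−j} = 1 − u_j.

*Proof.* By symmetry it suffices to treat k ≤ n/2. For n ≤ 9 use the following values.

| n | u_2, u_3, … | B_1, B_2, … | (1−u_{k−1})u_{k+1}, k = 1, 2, … |
|---|---|---|---|
| 4 | 1/2 | 8/3, 9/4 | 1/2, 1 |
| 5 | 1/2 | 5/2, 2 | 1/2, 1/2 |
| 6 | u\*, 1/2 | 12/5, 15/8, 16/9 | u\*, 1/2, (1−u\*)² |
| 7 | 1/2, 1/3 | 7/3, 9/5, 5/3 | 1/2, 1/3, 1/3 |
| 8 | 5/12, 1/3, 1/2 | 16/7, 7/4, 8/5, 25/16 | 5/12, 1/3, 7/24, 4/9 |
| 9 | 5/12, 1/3, 1/2 | 9/4, 12/7, 14/9, 3/2 | 5/12, 1/3, 7/24, 1/3 |

For n ≥ 10 take u_2 = 0.41, u_3 = 1/3, u_4 = 0.47, and u_j = 1/2 for 5 ≤ j ≤ n−5. Then we have the following bounds.

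| k | 1 | 2 | 3 | 4 | 5 | 6 ≤ k ≤ n/2 |
|---|---|---|---|---|---|---|
| B_k is at most | 20/9 | 27/16 | 32/21 | 35/24 | 36/25 | 49/36 |
| (1−u_{k−1})u_{k+1} is at least | 0.41 | 1/3 | 0.2773 | 1/3 | 0.265 | 1/4 |

For n = 6 and k = 1, 3, equality holds by (5). Every other inequality holds even with 11/2 in place of β\*. ∎

**Lemma 4.** Let I_0, …, I_h be any partition of [0,d] into consecutive nonempty intervals. There is a polynomial p of degree h with only real zeros such that:

1. (−1)^i p(k) ≥ 0 for k ∈ I_i.
2. On each I_i with at least three elements, p does not vanish, and the numbers R_k/β\* are admissible. Here R_k = p(k)²/(p(k−1)p(k+1)), and k runs over the interior indices of I_i.

*Proof.* A *block* is an interval I_i with n+1 ≥ 3 elements. It is *short* if n = 2 or 3, and *long* if n ≥ 4.

**Step 1: placing the zeros.** Let n_i = max I_{i−1} for 1 ≤ i ≤ h. We take p(z) = ∏(ζ_i − z) with real numbers n_i ≤ ζ_i ≤ n_i + 1. This gives property 1, and finishes the proof if there are no blocks.

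To the left of the first block take ζ_i = n_i. To the right of the last block take ζ_i = n_i + 1.

Suppose one block ends at e and the next starts at e + r, where r ≥ 1. We choose a real number ξ with e < ξ < e + r. For each cut between these two blocks, we take ζ_i as close to ξ as n_i ≤ ζ_i ≤ n_i + 1 allows. There are two cases.

- If some interval between the blocks has two elements, let ξ be its midpoint. The resulting zeros are distinct integers in [e+1, e+r−1].
- Otherwise let ξ = e + σr, with σ taken from the table below. The resulting zeros are e+1, …, e+r−1 together with ξ, counted with multiplicity.

| this block, next block | σ | κ (used in Step 2) |
|---|---|---|
| long, long | 1/2 | 5 |
| long, short | 7/12 | 144/49 |
| short, long | 5/12 | 5 |
| short, short | 1/2 | 144/49 |

The construction is symmetric under reflection, and no zero lies in the convex hull of a block.

**Step 2: the zeros on one side of a block.** The function H(z) = z²/(z²−1) is decreasing and greater than 1 for z > 1. For a block ending at e and an integer t ≥ 1, define F and E by

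$$F(t)=\prod_{\zeta_i>e}H(t+\zeta_i-e)=\Big(1+\frac1t\Big)E(t).$$

We claim:

$$\text{long block:}\quad E(t)\le1\ \ (t\ge2),\qquad E(1)+E(3)\le2;\tag{6}$$

$$\text{short block:}\quad F(1)\le\tfrac73,\qquad F(t)\le1+\frac1{t-3/49}\ \ (t\ge4).\tag{7}$$

We use induction from the right and the telescoping identity

$$\prod_{j=1}^{r-1}H(t+j)=\Big(1+\frac1t\Big)\frac{t+r-1}{t+r}.$$

For the last block, the zeros on its right are distinct integers. Hence E ≤ 1 and both claims hold.

For any other block, let the next block have n′+1 elements and function F′. Put z = t + r and y = t + σr. In both cases of Step 1,

$$F(t)\le H(y)\Big(1+\frac1t\Big)\frac{z-1}{z}\,F'(z+n').$$

Since z + n′ ≥ 4, the induction hypothesis gives F′(z+n′) ≤ (z+κ)/(z+κ−1). Therefore

$$E(t)-1\le\Delta(t):=\frac{N(t)}{W(t)},$$

where

$$N(t)=z(z+\kappa-1)-\kappa y^2,\qquad W(t)=z(z+\kappa-1)(y^2-1)>0 .$$

Expanding the numerator gives:

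| case | N(t) |
|---|---|
| long, long | −r²/4 + (4−3t)r − 4t(t−1) |
| long, short | [(95−70t)r − 95t(t−1)]/49 |
| short, long | 19r²/144 + (4−13t/6)r − 4t(t−1) |
| short, short | [13r² + (95−46t)r − 95t(t−1)]/49 |

*Long blocks.* In the first two rows N(t) < 0 for t ≥ 2. It remains to show that N(1)W(3)/W(1) ≤ −N(3). We have

$$\frac{W(3)}{W(1)}=\frac{r+3}{r+1}\cdot\frac{r+\kappa+2}{r+\kappa}\cdot\frac{r+4/\sigma}{r}.$$

In the first row this gives

$$N(1)\frac{W(3)}{W(1)}\le r\cdot2\cdot\frac43\cdot\frac{r+8}{r}\le5r+24\le-N(3).$$

In the second row it gives

$$N(1)\frac{W(3)}{W(1)}\le\frac{25r}{49}\cdot2\cdot\frac85\cdot\frac{r+48/7}{r}\le\frac{115r+570}{49}=-N(3).$$

This proves (6).

*Short blocks.* In the third and fourth rows respectively,

$$\Delta(1)=\frac{19r+264}{5(5r+24)(r+1)(r+5)}\le\frac{283}{1740},\qquad 
\Delta(1)=\frac{52r+196}{(r+4)(r+1)(49r+144)}\le\frac{26}{193}.$$

Both bounds are below 1/6, so F(1) ≤ 7/3.

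For t ≥ 4, both rows have N(t) ≤ 13r²/49 and W(t) ≥ (15/16)z²y². By Cauchy–Schwarz, zy ≥ (1+√σ)²tr ≥ (8/3)tr. Hence Δ(t) ≤ 39/(980t²), and

$$F(t)\le1+\frac1t+\frac54\cdot\frac{39}{980t^2}\le1+\frac1t+\frac3{49t^2}\le1+\frac1{t-3/49}.$$

This proves (7). By reflection, the same bounds hold for the zeros to the left of a block.

**Step 3: admissibility.** Translate the block to [0,n]. Mark the functions for its left and right sides by − and +. Then

$$R_k=\prod_iH(|k-\zeta_i|)=F^-(k)F^+(n-k)=B_k\,E^-(k)\,E^+(n-k).$$

Suppose the block is short. Since F^± are nonincreasing, R_k ≤ 49/9 < β\*. Take u = (0,0,1) if n = 2, and u = (0,0,1,1) if n = 3.

Suppose the block is long. Put δ^± = 1 − E^±(3). By (6), 0 ≤ δ^± < 1 and E^±(1) ≤ 1 + δ^±.

If n = 4, then R_2 ≤ 9/4 and

$$R_1+R_3\le\tfrac83\big[(1+\delta^-)(1-\delta^+)+(1-\delta^-)(1+\delta^+)\big]\le\tfrac{16}3<\beta^* .$$

Take u = (0, 0, R_1/β\*, 1, 1).

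If n ≥ 5, start with the numbers u_j of Lemma 3 and multiply u_2 by 1 + δ⁻. Because u_2 ≤ 1/2, the result lies in [0,1], and 1 − u_2 is multiplied by at least 1 − δ⁻. Only the conditions k = 1 and k = 3 in (3) involve u_2. So for every k the right side of (3) is multiplied by at least E⁻(k).

Similarly, multiply 1 − u_{n−2} by 1 + δ⁺. This changes a different variable, and multiplies the right side of (3) by at least E⁺(n−k). The new numbers satisfy (3) for τ_k = R_k/β\*. ∎

## 5. Proof of Theorem A(1)

**Proposition 5.** Suppose that q_k(γ) ≥ β\* for all k, and that T_γP has an h-splitting. Then P changes sign at most h times on (0,∞).

*Proof.* Write P = Σa_kx^k and b_k = γ_ka_k. Take p from Lemma 4, fix x > 0, and put M_k = |p(k)|x^k/γ_k. With θ = x·d/dx,

$$\varepsilon_0\,(p(\theta)P)(x)=\sum_{i=0}^h\ \sum_{k\in I_i}M_k\,\varepsilon_ib_k .$$

If I_i has at most two elements, both are endpoints, so every term of its sum is nonnegative. Otherwise q_k(M) = R_k/q_k(γ) ≤ R_k/β\* in the interior of I_i, and its sum is nonnegative by Lemmas 4 and 2. Thus p(θ)P does not change sign on (0,∞).

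For real ζ we have (θ−ζ)f = x^{ζ+1}(x^{−ζ}f)′. By the mean value theorem, this operator lowers the number of sign changes on (0,∞) by at most one. Up to sign, p(θ) is a product of h such operators, and the result follows. ∎

If the positive zeros of P are simple, Lemma 1 and Proposition 5 give Z₊(P) ≤ Z₊(T_γP).

In general, move the positive zeros of P slightly apart to get a polynomial P₁ with simple positive zeros. The degree and the order of vanishing at 0 are unchanged. For a small enough perturbation, continuity of zeros gives

$$Z_+(P)=Z_+(P_1)\le Z_+(T_\gamma P_1)\le Z_+(T_\gamma P).$$

Apply this also to P(−x). Since T_γ preserves the degree and the order of vanishing at 0, γ is a CZDS. ∎

## 6. Proof of Theorem A(2)

Fix 0 < β < β\*. Write u = u\* and

$$A(x)=(1-x)^2\big(u+(1-u)x^2+ux^4\big)=\sum_{k=0}^6A_kx^k .$$

The coefficients are u, −2u, 1, −2(1−u), 1, −2u, u. By (5), with B_k taken for n = 6,

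$$\frac{A_k^2}{A_{k-1}A_{k+1}}=\frac{4B_k}{\beta^*}\qquad(k=1,3,5).$$

Let p_m(z) = ∏_{j=1}^m (z+j)(6+j−z). By the telescoping identity in Section 4, p_m(k)²/(p_m(k−1)p_m(k+1)) tends to B_k as m → ∞. Put a_k = A_k/p_m(k) for 0 ≤ k ≤ 6, and fix m so large that

$$\beta a_k^2<4a_{k-1}a_{k+1}\qquad(k=1,3,5).\tag{8}$$

Choose the 2m further numbers a_{−m}, …, a_{−1}, a_7, …, a_{m+6} by solving the Vandermonde system

$$\sum_{k=-m}^{m+6}a_kk^i=0\qquad(0\le i<2m).$$

The polynomial p_m vanishes at all the new indices. Hence

$$\sum a_kp_m(k)=A(1)=0,\qquad \sum a_k\,k\,p_m(k)=A'(1)=0 .$$

So Σa_kk^i = 0 for all 0 ≤ i ≤ 2m+1. The polynomial P(x) = Σa_kx^{k+m} therefore has a zero of order at least 2m+2 at 1. Its degree is at most 2m+6, so **P has at most four non-real zeros**.

For L ≥ β, define γ by γ_0 = γ_1 = 1, with q_j(γ) = β for j = m+1, m+3, m+5, and q_j(γ) = L for all other j. For j = m+k with k ∈ {1,3,5}, put s_k = (γ_{j−1}/γ_{j+1})^{1/2}. Since q_{j−1} = q_{j+1} = L, as L → ∞ we have, coefficientwise,

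$$\frac{(T_\gamma P)(s_kx)}{\gamma_{j-1}s_k^{\,j-1}}\ \longrightarrow\ x^{j-1}\big(a_{k-1}+\sqrt\beta\,a_kx+a_{k+1}x^2\big).$$

By (8), each of these three quadratics has non-real zeros. By Hurwitz's theorem, for large L the polynomial T_γP has a pair of non-real zeros of modulus comparable to s_k. The three pairs are distinct because s_{k+2}/s_k = βL → ∞.

Thus **T_γP has at least six non-real zeros**, and γ is not a CZDS. ∎

## 7. Proof of Theorem B

After dividing by a power of x and shifting λ, assume a_0a_d ≠ 0. Put c_k = λ_ka_k. For i < k < j, consider the inequality

$$|c_k|\le|c_i|^{(j-k)/(j-i)}\,|c_j|^{(k-i)/(j-i)}.\tag{9}$$

An index k is non-tropical exactly when (9) holds strictly for some i < k < j. This is an open condition, so a small perturbation of P cannot increase V_λ(P). We may therefore assume that the positive zeros of P are simple. Put h = V_λ(P).

Consider the sets K ⊂ [0,d] with the following properties:

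- K contains 0 and d.
- The numbers c_k, k ∈ K, are nonzero and have exactly h sign changes.
- Inequality (9) holds whenever i < j are consecutive elements of K and i < k < j.

The set of tropical indices is one such set. Take a maximal one.

If consecutive elements i < j of K have opposite signs, then all coefficients between them vanish. Indeed, suppose not. Choose x > 0 with |c_i|x^i = |c_j|x^j, and let k maximize |c_k|x^k over i < k < j. Adding k to K keeps the number of sign changes. At this x, every term inside either new gap is at most both end terms of that gap in modulus, so (9) still holds. This contradicts maximality.

Cut [0,d] just after i for each consecutive pair i < j of opposite signs. This gives h+1 intervals with alternating signs. Put

$$\rho=\sqrt3/2,\qquad \gamma_k=\lambda_k\rho^{-k^2},\qquad b_k=\gamma_ka_k .$$

Then q_k(γ) = (3/4)q_k(λ) ≥ β\*. By Proposition 5, it suffices to show that our intervals form an h-splitting of Q = Σb_kx^k.

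Let k lie in an interval of sign ε, and let x > 0. If εb_k ≥ 0, take J = {k}. Otherwise k lies between consecutive elements i < j of K, both of sign ε. Put n = j − i. By (9) and the weighted arithmetic–geometric mean inequality,

$$|b_{i+l}|x^{i+l}\le\rho^{\,l(n-l)}\Big(\frac{n-l}{n}|b_i|x^i+\frac ln|b_j|x^j\Big)\qquad(0<l<n).$$

Summing, and using the symmetry l ↔ n−l, we get

$$\sum_{l=1}^{n-1}|b_{i+l}|x^{i+l}\le\frac{S_n}{2}\big(|b_i|x^i+|b_j|x^j\big),\qquad S_n=\sum_{l=1}^{n-1}\rho^{\,l(n-l)} .$$

Here S_2 = ρ, and for n ≥ 3,

$$S_n\le2\rho^{\,n-1}+(n-3)(3/4)^{n-2}.$$

For n = 3, 4, 5, 6 the right side equals 1.5, 1.86…, 63/32 and 1.92…. It decreases for n ≥ 6. So S_n < 2 for every n, and εQ_{[i,j]}(x) ≥ 0.

Thus each interval is covered with the required sign, and Proposition 5 gives Z₊(P) ≤ h = V_λ(P). ∎
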